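\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{COROL}[THEOREM]{Corollary}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\k{\kappa}
\def\l{\lambda}
\def\n{\nabla}
\def\p{\partial}
\def\O{\Omega}
\def\bu{\mathbf{u}}
\def\be{\mathbf{e}}
\def\bF{\mathbf{F}}
\def\bT{\mathbf{T}}
\def\bV{\mathbf{V}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\id{\mathrm{id}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}
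\def\barm{\overline{m}}
\def\barrho{\overline{\rho}}
\def\barbX{\overline{\mathbf{X}}}
\def\barJ{\overline{J}}
\def\barQ{\overline{Q}}
\def\bara{\overline{a}}
\def\dd{\,\mathrm{d}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Limiting Measures for Euler Alignment]{Limiting Measures of the Pressureless Euler Alignment System:\\ General Velocities and Supercritical Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lear, Leslie, Shvydkoy, and Tadmor found the Lebesgue decomposition of the limiting density measure of the Euler Alignment system for unidirectional velocities, smooth heavy-tailed kernels, and data with $e_0\ge0$. We extend their theorem to every classical solution that flocks, with no restriction on the direction of the velocity. The zero set of $e_0$ is replaced by the set of labels at which arbitrarily small perturbations cause blowup. We obtain optimal bounds on the dimension of the concentration set, show that mass can concentrate on any closed submanifold, and show that for every nonconstant kernel in dimension $n\ge 2$, the initial density and the velocity gradient near the flock do not decide whether concentration occurs. For unidirectional velocities we remove the other hypotheses. For entropic solutions with arbitrary data, and kernels that may be weakly singular and thin-tailed, we give a necessary and sufficient condition for flocking, determine the limiting measure, and read off its Lebesgue decomposition from the data.
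\end{abstract}

\maketitle

\section{The Euler Alignment System and its Limiting Measures}

The subject of this paper is the long-time distribution of mass for the Euler Alignment system
\begin{equation}\label{e:EA}
\left\{
\begin{aligned}
&\p_t m_t+\diver(\bu\, m_t)=0,\qquad x\in\R^n,\\
&\p_t\bu+\bu\cdot\n\bu=\k\int_{\R^n}\phi(x-y)\big(\bu(y,t)-\bu(x,t)\big)\dd m_t(y).
\end{aligned}
\right.
\end{equation}
The coupling $\k$ is positive, and the kernel $\phi$ is positive, radial, and nonincreasing. The kernel is also smooth, except in Theorem \ref{t:uni} and Section \ref{s:uni}. The initial measure has compact support, and its Lebesgue decomposition is written $\mathrm{d}m_0=\rho_0\dd x+\mathrm{d}\nu$. After rescaling $\k$ and changing the frame, $m_0$ has mass one and $\int\bu_0\dd m_0=0$. We write $x=(x_1,x_-)\in\R\times\R^{n-1}$.

\subsection{Background}

\subsubsection{Concentration and the Quantity $e_0$}
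A velocity of the form $\bu=(u,0,\dots,0)$ is called \emph{unidirectional}. For such velocities, global regularity is equivalent to the nonnegativity of
\[
e_0=\diver\bu_0+\k\,\phi*m_0;
\]
see \cite{CCTT} for $n=1$ and \cite{LS} for general $n$. If $\phi$ is \emph{heavy-tailed}, meaning $\int_1^\infty\phi(r)\dd r=\infty$, the flow map converges to a limit $\barbX$, and $m_t$ converges to $\barm=\barbX_\sharp m_0$. The main theorem of Lear, Leslie, Shvydkoy, and Tadmor \cite{LLST} says that the absolutely continuous part of $\barm$ is the image of $\rho_0\one_{\{e_0>0\}}\dd x$, and that the rest of the mass becomes singular. They also prove that $\barbX$ is $C^1$ away from $\p\{e_0=0\}$, and for $n=1$ they bound the dimension of $\barbX(\{e_0=0\})$. As they point out, their argument does not apply to other velocities, and they propose the supercritical regime for further study.

\subsubsection{Related Work}
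In one dimension, Leslie and Tan continued solutions past blowup \cite{LT1} and predicted their clusters from the convex envelope of a flux \cite{LT2}. Galtung \cite{Ga} recast this theory as a gradient flow, following \cite{NS}, and studied the separation of clusters for thin tails. Flocking and clustering of finitely many agents on a line had been characterized in \cite{HPZ,HKPZ}. Adeleke and Leslie \cite{AL} recently constructed unidirectional entropic solutions in all dimensions. They give sufficient conditions for convergence to a limiting measure and leave its structure open.

For general velocities, Carrillo, Choi, and Tadmor \cite{CCT} develop the Lagrangian theory. Choi and Tadmor \cite{CT} give an exact pointwise breakdown criterion for constant kernels, and sufficient conditions for breakdown otherwise. We know of no earlier description of the singular part of $\barm$ for general velocities and nonconstant kernels.

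\subsubsection{Classical Solutions and Critical Labels}
Fix a bounded open set of labels $\O\supset\supp m_0$ and a bounded field $\bu_0\in C^k(\O;\R^n)$, $1\le k\le\infty$. Put
\[
\cL_\bX W(\a)=\k\int\phi(\bX(\a)-\bX(\g))\,(W(\a)-W(\g))\dd m_0(\g).
\]
The Lagrangian form of \eqref{e:EA} is
\begin{equation}\label{e:Lag}
\dot\bX=\bV,\qquad \dot\bV=-\cL_\bX\bV,\qquad (\bX,\bV)|_{t=0}=(\id,\bu_0).
\end{equation}
It always has a unique global solution \cite{LLST,CCT}. Let $J=\det\n\bX$. The solution is \emph{classical} if, for every $t\geq 0$, the map $\bX(\cdot,t)$ is injective and $J(\cdot,t)>0$ on $\O$. Then $m_t=\bX(\cdot,t)_\sharp m_0$ and $\bu=\bV\circ\bX^{-1}$ solve \eqref{e:EA} on the neighborhood $\bX(\O,t)$ of the flock, and solve the equations for mass and momentum on all of $\R^n$. The solution \emph{flocks} if $\sup_t\diam\bX(\O,t)<\infty$, which is automatic for heavy tails \cite{HL,LLST}. The solutions of \cite{LLST} are classical and flock on every ball $\O\supset\supp m_0$.

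Call $\a\in\O$ \emph{critical} if there are perturbations of $\bu_0$ in $C_c^\infty(\O)$, arbitrarily small in $C^1$, for which $J(\a,\cdot)$ vanishes in finite time. Let $\cZ$ be the set of critical labels, and let $\cP=\O\setminus\cZ$.

\subsection{Statement of Results}

Our first theorem removes unidirectionality from the structure theorem of \cite{LLST}. In it, $\rho(\cdot,t)$ is the density of the absolutely continuous part of $m_t$.

\begin{THEOREM}[Structure of $\barm$ for general velocities]\label{t:main}
For every classical solution that flocks, $\bX(\cdot,t)$ converges exponentially in $C^k_{\rm loc}(\O)$ to a map $\barbX$. Set
\[
\barm=\barbX_\sharp m_0,\quad \barJ=\det\n\barbX,\quad \bara=\k(\phi*\barm)\circ\barbX,\quad \cZ_r=\{\operatorname{rank}\n\barbX\le r\}\quad(0\le r<n).
\]
\begin{enumerate}
\item[(i)] $\cZ=\{\barJ=0\}$, and $\barbX$ is a $C^k$ diffeomorphism from $\cP$ onto an open set disjoint from $\barbX(\cZ)$.
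\item[(ii)] The Lebesgue decomposition $\mathrm{d}\barm=\barrho\dd x+\mathrm{d}\overline\mu$ is given by
\begin{equation}\label{e:decomp}
\barrho\dd x=\barbX_\sharp(\rho_0\one_\cP\dd x),\qquad \mathrm{d}\overline\mu=\barbX_\sharp(\rho_0\one_\cZ\dd x+\mathrm{d}\nu),
\end{equation}
and $\barrho\circ\barbX=\rho_0/\barJ$ on $\cP$. In particular, $\overline\mu=0$ exactly when $\nu=0$ and $m_0(\cZ)=0$.
\item[(iii)] $\dim_\cH\barbX(\cZ_r)\le r+\frac{n-r}{k}$. In particular, $\dim_\cH\barbX(\cZ)\le n-1+\frac1k$.
\item[(iv)] Locally uniformly on $\cP$, we have $\n\bu(\bX,t)\to0$ and $\rho(\bX,t)=(1+o(1))\,\barrho\circ\barbX$. For $\a\in\cZ_r$ there is $c_\a>0$ such that
\[
\rho(\bX(\a,t),t)\ge c_\a\,\rho_0(\a)\,e^{(n-r)\bara(\a)t},\qquad \liminf_{t\to\infty}|\n\bu(\bX(\a,t),t)|\ge\bara(\a).
\]
\end{enumerate}
\end{THEOREM}

For unidirectional data we will see that $\barJ=e_0/\bara$. Thus $\cZ=\{e_0=0\}$ in that case, and we recover the theorem of \cite{LLST}.

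The next result is a converse. Its smallness assumption involves no derivatives, so the prescribed limit may be very degenerate.

\begin{THEOREM}[Prescribing $\barbX$]\label{t:real}
For each $D>0$ there is $\e_0=\e_0(D,\k,\phi)>0$ with the following property. Let $\diam\O\le D$, and let $\bY\in C^k(\O;\R^n)$ satisfy
\[
(\bY(\a)-\bY(\b))\cdot(\a-\b)\ge0\quad(\a,\b\in\O),\qquad \int(\bY-\id)\dd m_0=0,\qquad \sup_\O|\bY-\id|\le\e_0.
\]
Then some $\bu_0\in C^k(\O;\R^n)$ generates a classical solution that flocks and has $\barbX=\bY$.
\end{THEOREM}

\begin{COROL}\label{c:real}
Let $0\le r<n$.
\begin{enumerate}
\item[(i)] Every probability measure with a smooth density on a smooth closed $r$-dimensional submanifold of $\R^n$ is the limit $\barm$ of a classical solution with $C^\infty$ density and velocity.
\item[(ii)] For every finite $k$, the bound in Theorem \ref{t:main}(iii) is attained.
\end{enumerate}
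\end{COROL}

By contrast, a unidirectional flow preserves the $x_-$-marginal of $m_0$, so it cannot concentrate a smooth density on a set of dimension less than $n-1$.

One would like a pointwise formula for $\cZ$. For unidirectional data, and also for constant kernels, $\cZ$ is the zero set of $\det(\n\bu_0+\k(\phi*m_0)I)$. No formula of this kind holds in general.

\begin{THEOREM}[No pointwise criterion]\label{t:no}
Let $n\ge2$ and let $\phi$ be nonconstant. There exist a union $\O$ of two balls, a density $\rho_0\in C_c^\infty(\O)$, and smooth velocities $\bu_0^-,\bu_0^0,\bu_0^+$ with zero momentum, with the same gradient throughout $\O$, and with $e_0\equiv0$, such that:
\begin{itemize}
\item $\bu_0^-$ generates a classical solution that flocks, with $\cZ=\emptyset$, and $\barm$ has a $C^\infty$ density;
\item $\bu_0^0$ generates a classical solution that flocks, with $\cZ=\O$, and $\barm$ is purely singular;
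\item for $\bu_0^+$, the Jacobian $J(\a,\cdot)$ vanishes in finite time for every $\a\in\O$.
\end{itemize}
\end{THEOREM}

In the unidirectional class, however, an explicit description survives the removal of the threshold condition, the heavy tail, and the smoothness of $\phi$. As in \cite{HPZ,Le,LLST}, set
\[
\f(x)=\int_0^{x_1}\phi(r,x_-)\dd r,\qquad f_0=u_0+\k\,\f*m_0,
\]
so that $e_0=\p_1f_0$. Let $f_0^*$ be the $L^2(m_0)$-projection of $f_0$ onto the cone of functions that are nondecreasing in $x_1$, and put $\bF^*(x)=(f_0^*(x),x_-)$. Call a Borel set $E$ a \emph{forward set} if $E+r\be_1\subset E$ for all $r>0$. The definition of entropic solutions is recalled in Section \ref{s:uni}, and $W_\infty$ is the $\infty$-Wasserstein distance.

\begin{THEOREM}[Arbitrary unidirectional data]\label{t:uni}
Suppose that $\phi$ is locally Lipschitz away from the origin and $\int_0^1\phi(r)\dd r<\infty$. Let $m_t$ be an entropic solution with bounded initial velocity $(u_0,0,\dots,0)$.
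\begin{enumerate}
\item[(i)] We have $\sup_t\diam\supp m_t<\infty$ if and only if there is $R>0$ such that, for all forward sets $E$,
\begin{equation}\label{e:cut}
\iint_{E\times E^c}\Big[u_0(x)-u_0(y)-\k\int_{x_1-y_1}^R\phi(r,x_--y_-)\dd r\Big]\dd m_0(x)\dd m_0(y)\le0 .
\end{equation}
\item[(ii)] In that case $W_\infty(m_t,\barm)\le Ce^{-\l t}$ for some $C,\l>0$. Here $\barm$ is the unique compactly supported probability measure that has the barycenter of $m_0$ and satisfies
\begin{equation}\label{e:conj}
\bT_\sharp\barm=\bF^*_\sharp m_0,\qquad\text{where }\ \bT(x)=(\k\,\f*\barm(x),\,x_-).
\end{equation}
The map $\bT$ is injective, and $\barm=\barbX_\sharp m_0$ with $\barbX=\bT^{-1}\circ\bF^*$.
\item[(iii)] If moreover $u_0$ is Lipschitz, then the Lebesgue decomposition of $\barm$ is \eqref{e:decomp}, where now
\[
\cP=\{f_0^*=f_0\}\cap\{e_0>0\},\qquad \cZ=\R^n\setminus\cP .
\]
Furthermore, $\barrho\circ\barbX=\k\,(\phi*\barm)(\barbX)\,\rho_0/e_0$ holds $\rho_0\dd x$-a.e.\ on $\cP$.
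\end{enumerate}
\end{THEOREM}

\begin{REMARK}
For heavy tails the integrand in \eqref{e:cut} is negative when $R$ is large, so the criterion holds for all data. If $e_0\ge0$, then $f_0^*=f_0$, and (iii) turns the two-sided bound for $\barrho$ in \cite{LLST} into an identity. If $\phi$ is smooth, then $\bT$ is a $C^\infty$ diffeomorphism onto its image. The atoms, local dimensions, and rectifiable pieces of $\barm$ then correspond exactly to those of the explicit measure $\bF^*_\sharp m_0$. For $n=1$, the identification of the atoms is due to \cite{LT2}; see also \cite{Ga}.
\end{REMARK}

\begin{REMARK}
We do not describe the asymptotics of solutions that fail to flock. Nor do we treat sticky solutions that are not unidirectional, for which a wellposedness theory is lacking \cite{AL}.
\end{REMARK}

\subsection{Outline}
Section \ref{s:est} lifts the flow to phase space and studies its linearization. Theorem \ref{t:main} is proved in Section \ref{s:main}. The constructions for Theorem \ref{t:real}, Corollary \ref{c:real}, and Theorem \ref{t:no} occupy Section \ref{s:ex}. Section \ref{s:uni}, which can be read independently, proves Theorem \ref{t:uni}.

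\section{Flocking and Stability Estimates in Phase Space}\label{s:est}

\subsection{Basic Bounds}
The estimates in this subsection are standard; compare \cite{HL} and \cite[Section 2]{LLST}. For a function $W$ on a set of labels that carries all the mass, let $[W]$ be the diameter of its range. For small $\tau>0$, each value of $W-\tau\cL_\bX W$ is an average of values of $W$, with weights dominating $\tau\k\phi([\bX])m_0$. Hence $[W-\tau\cL_\bX W]\le(1-\tau\k\phi([\bX]))[W]$, and so
\begin{equation}\label{e:contr}
\dot W=-\cL_\bX W+H\quad\Longrightarrow\quad \ddt[W]\le-\k\phi([\bX])[W]+[H].
\end{equation}
Let $\l=\k\phi(D+1)$, and suppose that $[\bX(T)]\le D$ and $[\bV(T)]<\l$. Then \eqref{e:contr} and a continuity argument give
\begin{equation}\label{e:trap}
[\bV(t)]\le[\bV(T)]e^{-\l(t-T)},\qquad [\bX(t)-\bX(T)]\le[\bV(T)]/\l<1\qquad(t\ge T).
\end{equation}
Finally, for functions $x,v\ge0$ and a constant $h\ge 0$,
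\begin{equation}\label{e:gron}
\dot x\le v,\quad \dot v\le-\l v+Ce^{-\l t}x+he^{-\l t/2}\quad\Longrightarrow\quad x+e^{\l t/2}v\le C'\big(x(0)+v(0)+h\big),
\end{equation}
where $C'=C'(C,\l)$. To see this, bound $v+\l x$ by Gr\"onwall's inequality and insert the result into the inequality for $v$.

\subsection{Test Particles}
Let $\mu_0=(\id,\bu_0)_\sharp m_0$. For $z=(x,v)\in\R^{2n}$, let $S_t(z)$ solve
\begin{equation}\label{e:test}
\ddot S_t(z)=\k\int\phi(S_t(z)-S_t(z'))\big(\dot S_t(z')-\dot S_t(z)\big)\dd\mu_0(z'),\qquad (S_0(z),\dot S_0(z))=z.
\end{equation}
This is \eqref{e:Lag} with additional massless labels, so \eqref{e:contr} and \eqref{e:trap} apply to it. The map $S_t$ is smooth whatever the regularity of $\bu_0$, and
\begin{equation}\label{e:factor}
\bX(\a,t)=S_t(\a,\bu_0(\a)).
\end{equation}
The directional derivatives of $S_t$ at $z$ are precisely the solutions of
\begin{equation}\label{e:lin}
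\ddot y+a(t)\dot y=B(t)y,
\end{equation}
where
\[
a=\k(\phi*m_t)(S_t(z)),\qquad B=\k\int\big(\dot S_t(z')-\dot S_t(z)\big)\otimes\n\phi(S_t(z)-S_t(z'))\dd\mu_0(z').
\]
The first-order estimate in the next proposition is the deformation tensor bound of \cite[Section 2.3]{LLST}.

\begin{PROP}\label{p:S}
Let $\Gamma\subset\R^{2n}$ be a bounded set containing $\supp\mu_0$, with $\sup_t\diam S_t(\Gamma)<\infty$.
\begin{enumerate}
\item[(a)] There are $\l>0$ and a neighborhood $N$ of $\overline\Gamma$ on which
\begin{equation}\label{e:coef}
a\ge\l,\qquad |B|+|\dot a|\le Ce^{-\l t},
\end{equation}
and $|\n^j\dot S_t|\le C_je^{-\l t/2}$ for all $j\ge0$. Thus $S_t$ converges exponentially in each $C^j(N)$ to a smooth map $S$.
\item[(b)] Let $\mu_0^i\to\mu_0$ in $W_\infty$, let $S^i_t$ be the corresponding flows, and let $z_i\to z\in\Gamma$. Then $\n S^i_t(z_i)\to\n S_t(z)$ uniformly in $t\ge0$. If each $\mu_0^i$ has zero momentum, then also $S^i_t(z_i)\to S_t(z)$ uniformly in $t\geq 0$.
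\end{enumerate}
\end{PROP}

\begin{proof}
Put $D=1+\sup_t\diam S_t(\Gamma)$ and $\l=\k\phi(D+1)$. By \eqref{e:contr}, $\diam\dot S_T(\Gamma)<\l$ for some $T$. On a small enough neighborhood $N$ of $\overline\Gamma$ we therefore have
\begin{equation}\label{e:open}
\max_{t\le T}\diam S_t(N)<D,\qquad \diam\dot S_T(N)<\l.
\end{equation}
By \eqref{e:trap}, $\diam S_t(N)\le D+1$ and $\diam\dot S_t(N)\le Ce^{-\l t}$ for all $t$. This gives \eqref{e:coef}. It also gives the case $j=0$, since the momentum vanishes.

A derivative $y$ of $S_t$ of order $j\ge1$ solves \eqref{e:lin} with an additional forcing, which is absent for $j=1$. Each term of the forcing contains one factor that is either $\dot S_t(z')-\dot S_t(z)$ or a derivative of $\dot S_t$ of order less than $j$. The other factors are derivatives of $\phi$, or derivatives of $S_t$ of order less than $j$. By induction the forcing is $O(e^{-\l t/2})$. Applying \eqref{e:gron} to $|y|$ and $|\dot y|$ proves (a).

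For (b), Gr\"onwall's inequality along optimal couplings of $\mu_0^i$ and $\mu_0$ shows that $(S^i_t,\dot S^i_t)\to(S_t,\dot S_t)$ uniformly on $N$ and on bounded time intervals. The same then holds for the coefficients of \eqref{e:lin}, and hence for $\n S_t^i$. For large $i$ we have $\supp\mu_0^i\subset N$, and \eqref{e:open} holds for $S^i$. The argument above now gives $|\n\dot S^i_t|\le Ce^{-\l t/2}$ uniformly in $i$. If the momenta vanish, it gives the same bound for $|\dot S_t^i|$. So the convergence is uniform on $[0,\infty)$.
\end{proof}

\subsection{The Linearized Equation}
The next lemma takes the place of the conservation law for $e$, which is not available for general velocities.

\begin{LEMMA}\label{l:ode}
Let $a,B$ be continuous, with $a\ge\l$ and $|B|\le Ce^{-\l t}$, and let $y\not\equiv0$ solve \eqref{e:lin}. Then $\dot y\to0$, the limit $y(\infty)$ exists, and the following hold.
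\begin{enumerate}
\item[(a)] Suppose that $\int_T^\infty|B|\le\l/4$ and $y(t_0)=0$ for some $t_0\ge T$. Then $y(\infty)\ne0$. If $t_0>T$, then $y(T)\cdot y(\infty)<0$.
\item[(b)] If $|\dot a|\le Ce^{-\l t}$ and $y(\infty)=0$, then $y(t)\ne0$ and $|\dot y+ay|\le C'e^{-\l t}|y|$ for large $t$. Consequently, $|y(t)|\le C''e^{-a(\infty)t}$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
The first assertions follow from \eqref{e:gron}.

(a) Let $\xi=\dot y(t_0)\neq0$ and $g(t,s)=\int_s^t\exp(-\int_s^\tau a)\dd\tau$. Write $y(t)=g(t,t_0)w(t)$, where $w$ is continuous and $w(t_0)=\xi$. Variation of constants gives
\[
w(t)=\xi+\int_{t_0}^t\frac{g(t,s)g(s,t_0)}{g(t,t_0)}B(s)w(s)\dd s .
\]
The function $h=g(\cdot,0)$ is increasing, and $g(t,s)=(h(t)-h(s))/h'(s)$. For $s$ between $t$ and $t_0$, in either order, it follows that
\[
\left|\frac{g(t,s)g(s,t_0)}{g(t,t_0)}\right|=\frac{|h(t)-h(s)|\,|h(s)-h(t_0)|}{h'(s)\,|h(t)-h(t_0)|}\le\frac{h(\infty)-h(s)}{h'(s)}=g(\infty,s)\le\frac1\l .
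\]
Hence $\sup|w-\xi|\le\frac14\sup|w|$ on each interval $[T,T']$ containing $t_0$. So $|w-\xi|\le|\xi|/3$ on $[T,\infty]$, and therefore $w(T)\cdot w(\infty)>0$. It remains to note that $g(\infty,t_0)>0$, while $g(T,t_0)<0$ if $T<t_0$.

(b) The function $p=\dot y+ay$ satisfies $\dot p=(B+\dot a)y$ and $p(\infty)=0$. Thus
\[
|p(t)|\le C'e^{-\l t}\sup_{s\ge t}|y(s)|.
\]
The supremum is positive and is attained. Suppose that $C'e^{-\l t}<\l$ and that it is attained at some $s>t$. At time $s$ we would have
\[
0=y\cdot\dot y=-a|y|^2+p\cdot y\le(-\l+C'e^{-\l s})|y|^2<0 .
\]
So the supremum equals $|y(t)|$, which proves the first claim. The second follows by integrating $\ddt\log|y|=-a(\infty)+O(e^{-\l t})$.
\end{proof}

\begin{COROL}\label{c:onto}
In Proposition \ref{p:S}, the matrix $\n S=(\n_xS,\n_vS)$ has rank $n$ throughout $N$.
\end{COROL}

\begin{proof}
Take $T$ large and consider the solutions of \eqref{e:lin} with $y(T)=0$. By Lemma \ref{l:ode}(a), the linear map $\dot y(T)\mapsto y(\infty)$ is injective, hence onto $\R^n$. Each $y(\infty)$ lies in the range of $\n S$.
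\end{proof}

\section{Concentration of Mass for General Classical Solutions}\label{s:main}

We now prove Theorem \ref{t:main}. Apply Proposition \ref{p:S} with $\Gamma$ the graph of $\bu_0$ over $\O$. By \eqref{e:factor}, the flow converges exponentially in $C^k_{\rm loc}(\O)$ to $\barbX(\a)=S(\a,\bu_0(\a))$. Clearly $\barJ\ge0$.

\subsection{Identification of the Critical Labels}
Fix $\a\in\O$, and put $z=(\a,\bu_0(\a))$ and $G_0=\n\bu_0(\a)$. Then
\begin{equation}\label{e:J}
J(\a,t)=\det\big(\n_xS_t(z)+\n_vS_t(z)G_0\big).
\end{equation}
If $\barJ(\a)>0$, then $\inf_tJ(\a,t)>0$. By Proposition \ref{p:S}(b), this persists under $C^1$-small perturbations of $\bu_0$. So $\a$ is not critical.

Now suppose that $\barJ(\a)=0$. The polynomial
\[
P(G)=\det\big(\n_xS(z)+\n_vS(z)G\big),\qquad G\in\R^{n\times n},
\]
vanishes at $G_0$, but not identically. Indeed, Corollary \ref{c:onto} gives matrices $G',G''$ for which $\n_xS\,G'+\n_vS\,G''$ is invertible. After a small perturbation $G'$ is invertible too, and then $P(G''(G')^{-1})\ne0$. Moreover, $P$ is affine in each entry of $G$, and is therefore harmonic. By the minimum principle, there are matrices $G$ arbitrarily close to $G_0$ with $P(G)<0$.

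Fix such a $G$, and fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the origin. Replace $\bu_0$ by
\[
\bu_0(x)+\chi\Big(\frac{x-\a}{\d}\Big)(G-G_0)(x-\a).
\]
The perturbation has size $O(|G-G_0|)$ in $C^1$, uniformly in small $\d$, and it tends to zero in $C^0$ as $\d\to0$. Choose $t$ with $\det(\n_xS_t(z)+\n_vS_t(z)G)<0$. By \eqref{e:J} and Proposition \ref{p:S}(b), the perturbed Jacobian at $(\a,t)$ is negative for small $\d$. It has therefore vanished at an earlier time. Thus $\a$ is critical, and $\cZ=\{\barJ=0\}$.

\subsection{Injectivity and the Lebesgue Decomposition}
Let $\a\in\cP$, and suppose that $\barbX(\b)=\barbX(\a)$ for some other $\b\in\O$. Put $L=\n\barbX(\a)$. Choose a closed ball $U\subset\O\setminus\{\b\}$ centered at $\a$, on which $|L^{-1}\n\bX(\cdot,t)-I|\le\frac12$ for all large $t$. Since $\bX(\a,t)-\bX(\b,t)\to0$, the map
\[
x\mapsto x-L^{-1}\big(\bX(x,t)-\bX(\b,t)\big)
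\]
is a contraction of $U$ into itself for large $t$. Its fixed point contradicts the injectivity of $\bX(\cdot,t)$. Together with the inverse function theorem, this proves (i).

By a change of variables, $\barbX_\sharp(\rho_0\one_\cP\dd x)$ is absolutely continuous and has the density stated in (ii). Let $E\subset\O$ be a Lebesgue null set carrying $\nu$. The area formula gives $|\barbX(\cZ\cup E)|\le\int_{\cZ\cup E}\barJ=0$. So the rest of $\barm$ is singular, which proves (ii).

\subsection{Dimension and Rates}
Federer's form of Sard's theorem \cite[3.4.3]{Fe} says that a $C^k$ map on an open subset of $\R^n$, $1\le k<\infty$, sends the points where its derivative has rank at most $r<n$ to a set of $\cH^{r+(n-r)/k}$-measure zero. Since $\barbX$ is $C^k$ on all of $\O$, this gives (iii). For smooth data, let $k\to\infty$.

Next, $\rho(\bX,t)=\rho_0/J$ and $\n\bu(\bX,t)\n\bX=\n\bV$. As $\n\bV\to0$ locally uniformly, the assertions of (iv) on $\cP$ follow. Let $\a\in\cZ_r$. Choose an orthonormal basis $(\theta_i)$ whose first $n-r$ vectors lie in the kernel of $\n\barbX(\a)$. The functions $y_i=\n\bX(\a,t)\theta_i$ are bounded solutions of \eqref{e:lin}, with $a(\infty)=\bara(\a)$. Lemma \ref{l:ode}(b) applies to the first $n-r$ of them, so Hadamard's inequality gives $J(\a,t)\le Ce^{-(n-r)\bara(\a)t}$. Also, $|\n\bu|\ge|\dot y_1|/|y_1|\to\bara(\a)$ along the trajectory. This completes the proof of Theorem \ref{t:main}. \qed

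\begin{REMARK}
For unidirectional data, $\p_1\bX=J\be_1$ and $B\be_1=-\dot a\,\be_1$. So \eqref{e:lin} integrates to
\begin{equation}\label{e:Juni}
\dot J+aJ=e_0,
\end{equation}
and letting $t\to\infty$ gives $\barJ=e_0/\bara$.
\end{REMARK}

\section{Sharpness and Examples}\label{s:ex}

\subsection{Prescribing the Limiting Flow Map}

\begin{proof}[Proof of Theorem \ref{t:real}]
\textbf{Step 1}: \textit{A continuous velocity.}
We work in the Banach space of bounded continuous fields on $\O$ with zero momentum, normed by $[\,\cdot\,]$. Let $\l=\k\phi(D+1)$ and $\eta<\l$. The constants below depend only on $D,\k,\phi$. If $[\bu_0]\le\eta$, then by \eqref{e:trap} the solution of \eqref{e:Lag} flocks, with
\begin{equation}\label{e:small}
[\bV]\le\eta e^{-\l t},\qquad[\bX-\id]\le\eta/\l .
\end{equation}
For two such solutions, $[(\cL_\bX-\cL_{\bX'})W]\le C[\bX-\bX'][W]$. Applying \eqref{e:contr} to $\bV-\bV'$ and then using \eqref{e:gron}, we get
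\[
[\bX-\bX']+e^{\l t/2}[\bV-\bV']\le C[\bu_0-\bu_0'].
\]
It follows that $\cN(\bu_0)=\int_0^\infty(\cL_\bX-\cL_\id)\bV\dd t$ satisfies
\[
\cN(0)=0,\qquad [\cN(\bu_0)-\cN(\bu_0')]\le C\eta\,[\bu_0-\bu_0'].
\]
Every field $\cL_\bX W$ has zero momentum. Choose first $\eta$ and then $\e_0$ small. The contraction principle then gives $\bu_0$ with $[\bu_0]\le\eta$ and
\[
\bu_0=\cL_\id(\bY-\id)+\cN(\bu_0).
\]
On the other hand, integrating \eqref{e:Lag} in time gives $\bu_0=\cL_\id(\barbX-\id)+\cN(\bu_0)$. Thus $\cL_\id(\barbX-\bY)=0$, and $\barbX-\bY$ is constant by \eqref{e:contr}. Its mean is zero, so $\barbX=\bY$.

\textbf{Step 2}: \textit{Regularity.}
On the graph of $\bu_0$, \eqref{e:small} gives $a\ge\l$ and $|B|\le C\eta e^{-\l t}$. We may assume that $\eta$ was chosen so that Lemma \ref{l:ode}(a) applies with $T=0$. Taking $t_0=0$ there shows that $\n_vS$ is invertible on the graph. Since $\bu_0$ is continuous and $S(\a,\bu_0(\a))=\bY(\a)$, the implicit function theorem gives $\bu_0\in C^k(\O)$.

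\textbf{Step 3}: \textit{Absence of collisions.}
For $\a\ne\b$, put $y=\bX(\a,\cdot)-\bX(\b,\cdot)$ and $a=\k(\phi*m_t)(\bX(\a,t))$. Then
\[
\ddot y+a\dot y=\k\int\big(\phi(\bX(\a)-\bX(\g))-\phi(\bX(\b)-\bX(\g))\big)(\bV(\g)-\bV(\b))\dd m_0(\g).
\]
By the fundamental theorem of calculus, the right side has the form $By$, again with $|B|\le C\eta e^{-\l t}$. The monotonicity of $\bY$ says that $y(0)\cdot y(\infty)\ge0$. By Lemma \ref{l:ode}(a), $y$ never vanishes, so $\bX(\cdot,t)$ is injective. The same argument applies to $y=\n\bX(\a,\cdot)\theta$ with $\theta\ne0$, because $\theta\cdot\n\bY(\a)\theta\ge0$. So $J$ never vanishes either, and the solution is classical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:real}]
(i) Let $\O$ be a tubular neighborhood of small radius $\d$ of the submanifold $\Sigma$, and let $\bY:\O\to\Sigma$ be the nearest-point projection. It is smooth, and $|\bY-\id|\le\d$. It is also monotone, as one sees by expanding
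\[
|\a-\bY(\a)|^2+|\b-\bY(\b)|^2\le|\a-\bY(\b)|^2+|\b-\bY(\a)|^2 .
\]
Obtain $m_0$ by spreading the given measure over the normal discs of radius $\d/2$, using a fixed radial $C_c^\infty$ probability density. Then $m_0$ has a smooth density, $\int(\bY-\id)\dd m_0=0$, and $\bY_\sharp m_0$ is the given measure. Now apply Theorem \ref{t:real}.

(ii) We vary the Cantor construction of \cite[Section 4]{LLST}. Starting from $[0,1]$, remove at stage $j$ a middle interval of length $\ell_j=2^{-j}j^{-2}$ from each of the $2^{j-1}$ remaining intervals. This leaves a Cantor set $K$ of positive measure. Let $h'$ be a rescaled copy of a fixed nonnegative bump function, of height $\ell_j^{k-1}/j$, on each gap of stage $j$. Let $h'=0$ elsewhere. Then $h\in C^k(\R)$ is nondecreasing, and $h'=0$ on $K$.

The images under $h$ of the $2^j$ intervals of stage $j$ are separated by at least $c\ell_j^k/j=2^{-jk-o(j)}$. Giving each of them mass $2^{-j}$, we get $\dim_\cH h(K)\ge1/k$ from the mass distribution principle. The map
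\[
\bY_1(x)=(x_1,\dots,x_r,h(x_{r+1}),\dots,h(x_n))
\]
is monotone and has rank $r$ on $[0,1]^r\times K^{n-r}$. The image of that set is $[0,1]^r\times h(K)^{n-r}$, which has dimension at least $r+(n-r)/k$. Take $\O=(-\d,2\d)^n$ with $\d$ small, and a density $\rho_0\in C_c^\infty(\O)$ that is positive on $[0,\d]^n$. Apply Theorem \ref{t:real} to $\bY(x)=\d\bY_1(x/\d)+b$, where $b=O(\d)$ is chosen to preserve the barycenter.
\end{proof}

\subsection{Three Outcomes from One Velocity Gradient}

\begin{proof}[Proof of Theorem \ref{t:no}]
Choose $\ell>0$ with $\phi'(2\ell)<0$. Let $\O$ be the union of the two balls of radius $\d$ centered at $\pm\ell\be_2$, and let $\rho_0\in C_c^\infty(\O)$ give mass $\frac12$ to each. On the ball about $\pm\ell\be_2$, set
\[
\bu_0=-\k(\f*m_0)\,\be_1\pm w\,\be_2 .
\]
The momentum vanishes because $\f$ is odd. The gradient does not depend on $w\in\R$, and $e_0\equiv0$. The three velocities will correspond to $w<0$, $w=0$, and $w>0$.

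As $\d\to0$, the measure $\mu_0$ converges in $W_\infty$ to two equal atoms at $\pm(\ell\be_2,w\be_2)$. These atoms move along $\pm q(t)\be_2$, where
\[
\ddot q=-\k\phi(2q)\dot q,\qquad q(0)=\ell,\qquad\dot q(0)=w .
\]
Thus $\dot q$ has the sign of $w$, and $\dot q+\frac\k2\int_{2\ell}^{2q}\phi=w$. Fix one negative and one positive value of $w$, both so small that $q$ stays in $[\ell/2,2\ell]$. Along either atom, the coefficients of \eqref{e:lin} are
\[
a=\tfrac\k2\big(\phi(0)+\phi(2q)\big),\qquad B=-\dot a\;\be_2\otimes\be_2 .
\]
Since $\f(0,x_-)=0$, we have $\n\bu_0=-a(0)\,\be_1\otimes\be_1+O(\d)$ on $\O$. By Proposition \ref{p:S}(b),
\begin{equation}\label{e:blob}
\bX(\a,t)\to\pm q(t)\be_2,\qquad \n\bX(\a,t)\to F(t)\qquad(\d\to0),
\end{equation}
uniformly in $\a\in\O$ and $t\ge0$. Here $\ddot F+a\dot F=BF$, with $F(0)=I$ and $\dot F(0)=-a(0)\be_1\otimes\be_1$. In particular, all three solutions flock when $\d$ is small.

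The matrix $F$ is diagonal. We have $F_{jj}=1$ for $j\ge3$. Also $\dot F_{22}+aF_{22}=a(0)$, so $\inf_tF_{22}>0$. Finally,
\[
F_{11}(t)=1-a(0)\int_0^t\exp\Big(-\int_0^sa\Big)\dd s .
\]

If $w<0$, then $a(t)>a(0)$ for $t>0$, so $F_{11}$ decreases to a positive limit. By \eqref{e:blob}, for small $\d$ the symmetric part of $\n\bX$ is uniformly positive definite. Hence $\bX(\cdot,t)$ is injective on each ball, and the images of the two balls are disjoint. The solution is classical and $\barJ>0$.

If $w>0$, then $a(t)<a(0)$ for $t>0$, so $F_{11}$ eventually becomes negative. By \eqref{e:blob}, for small $\d$ every $J(\a,\cdot)$ changes sign.

If $w=0$, the data are unidirectional, and \eqref{e:Juni} shows that $J>0$ and $\barJ\equiv0$. Each horizontal line meets $\O$ in an interval, so $\bX(\cdot,t)$ is injective.

The claims about $\cZ$ and $\barm$ now follow from Theorem \ref{t:main}.
\end{proof}

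\section{Unidirectional Solutions Beyond the Critical Threshold}\label{s:uni}

This section proves Theorem \ref{t:uni}. Under its hypotheses, $\f$ is continuous and odd, is strictly increasing in $x_1$, and satisfies $|\f(x)|\le C(1+|x_1|)$.

\subsection{Entropic Solutions in Mass Coordinates}
Let $\sigma$ be the $x_-$-marginal of $m_0$, and let $D_-=\diam\supp\sigma$. We consider measures $m_t=m_t^y(\mathrm{d}x_1)\,\sigma(\mathrm{d}y)$ whose supports are bounded on bounded time intervals. Let $M(x_1,y,t)=m_t^y((-\infty,x_1])$, and let $Q(s,y,t)=\inf\{x_1:M\ge s\}$, $0<s<1$, be the quantile function. Put
\[
\psi(s,y)=f_0(Q(s,y,0),y),\qquad A(s,y)=\int_0^s\psi(s',y)\dd s'.
\]
The family $m_t$ is an \emph{entropic solution} if, for $\sigma$-a.e.\ $y$, we have $M(\cdot,y,\cdot)\in C([0,\infty);L^1_{\rm loc})$ and
\begin{equation}\label{e:kruz}
\p_t|M-\theta|+\p_1\big[\sgn(M-\theta)(A(M,y)-A(\theta,y))\big]\le\k(\f*m_t)\,\p_1|M-\theta|
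\end{equation}
in distributions, for all $\theta\in[0,1]$. These are the Kru\v zkov inequalities for the balance laws of \cite{LT1,AL}. Those papers prove existence and uniqueness, and show that the solutions are weak solutions of \eqref{e:EA} and limits of sticky particle dynamics. Our proof uses only the properties just listed.

Let $H=L^2((0,1)\times\R^{n-1};\mathrm{d}s\dd\sigma)$, and let $K\subset H$ be the cone of functions that are nondecreasing in $s$. Unmarked integrals in this section are taken against the probability measure $\mathrm{d}s\dd\sigma$, and a prime denotes evaluation at $(s',y')$. Define a continuous map $\cB:H\to H$ by
\[
\cB(Q)(s,y)=\k\int\f\big(Q(s,y)-Q(s',y'),\,y-y'\big)\dd s'\dd\sigma(y').
\]
Since $\f$ is odd, $\cB(Q)$ has mean zero. The link between entropy inequalities and the cone $K$ in the next lemma goes back to \cite{Br,NS}; for alignment dynamics on the line, see \cite{Ga}.

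\begin{LEMMA}\label{l:vi}
The curve $t\mapsto Q(t)\in H$ is locally Lipschitz and has constant mean. For a.e.\ $t$, the residual $\cR=\psi-\cB(Q)-\dot Q$ satisfies
\begin{equation}\label{e:vi}
\ip{\cR}{Z}\le0\quad\text{for all }Z\in K,\qquad \ip{\cR}{Q}=0 .
\end{equation}
\end{LEMMA}

\begin{proof}
The cases $\theta=0,1$ of \eqref{e:kruz} give the balance law $\p_tM+\p_1A(M,y)=\k(\f*m_t)\p_1M$. Adding it to \eqref{e:kruz}, we get the corresponding inequality for the pair
\[
(M-\theta)_+=\int_\theta^1\one_{Q\le x_1}\dd s,\qquad \one_{M>\theta}\big(A(M,y)-A(\theta,y)\big)=\int_\theta^1\psi\one_{Q\le x_1}\dd s .
\]
Testing in $x_1$ against a nonnegative $\Theta'\in C_c^\infty(\R)$ yields
\[
\ddt\int_\theta^1\Theta(Q)\dd s\ge\int_\theta^1\Theta'(Q)(\psi-\cB(Q))\dd s .
\]
For $\theta=0$ equality holds, and $\Theta'$ need not have a sign. Since $Q$ is bounded locally in time, we may take $\Theta(x)=x$ for every $\theta$, and $\Theta(x)=x^2/2$ for $\theta=0$. Superposing the functions $\one_{(\theta,1)}$ and integrating in $y$, we obtain, in time-integrated form,
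\[
\ddt\ip{Q}{Z}\ge\ip{\psi-\cB(Q)}{Z}\quad(Z\in K),\qquad \ddt\frac{\|Q\|^2}{2}=\ip{\psi-\cB(Q)}{Q}.
\]
The choice $Z=Q(t_0)$ gives $\|Q(t)-Q(t_0)\|^2\le C\int_{t_0}^t\|Q(\tau)-Q(t_0)\|\dd\tau$ on bounded time intervals. So $Q$ is locally Lipschitz, and \eqref{e:vi} holds wherever $Q$ is differentiable. Taking $Z=\pm1$ and using $\int\psi=\int u_0\dd m_0=0$ shows that the mean is constant.
\end{proof}

\subsection{The Convex Envelope and Monotonicity}
Let $A^{**}(\cdot,y)$ be the convex envelope of $A(\cdot,y)$ on $[0,1]$, and let $\psi^*=\p_sA^{**}\in K$. The quantity
\[
\int_\theta^1(\psi-\psi^*)\dd s=A^{**}(\theta,y)-A(\theta,y)
\]
is nonpositive. It vanishes unless $\theta$ is interior to an interval on which $\psi^*(\cdot,y)$ is constant. Decomposing a function into its level sets, we get
\begin{equation}\label{e:proj}
\ip{\psi-\psi^*}{Z}\le0\quad\text{for all }Z\in K,
\end{equation}
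\emph{with equality if, on each slice $y=\mathrm{const}$, $Z$ is a nondecreasing function of $\psi^*$.} In particular, $\psi^*$ is the projection of $\psi$ onto $K$, as in \cite{NS}.

On an interval where $Q(\cdot,y,0)$ is constant, $A$ is affine. The nonnegative concave function $A-A^{**}$ is then either identically zero there or positive in the interior. In both cases $\psi^*$ is constant on the interval. Thus $\psi^*$ is a nondecreasing function of $Q(\cdot,y,0)$ on each slice, and therefore
\begin{equation}\label{e:fstar}
\psi^*(s,y)=f_0^*(Q(s,y,0),y).
\end{equation}

Next, suppose that $w=Q_1-Q_2$ has mean zero, and let $\zeta\in H$ be a nondecreasing function of $w$. By symmetrization,
\begin{equation}\label{e:mono}
\begin{split}
\ip{\cB(Q_1)-\cB(Q_2)}{\zeta}&=\frac\k2\iint\big(\f(Q_1-Q_1',y-y')-\f(Q_2-Q_2',y-y')\big)(\zeta-\zeta')\\
&\ge\frac\l2\iint(w-w')(\zeta-\zeta')=\l\ip{w}{\zeta}.
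\end{split}
\end{equation}
This always holds with $\l=0$. It holds with $\l=\k\phi(D+D_-)$ if $Q_1$ and $Q_2$ have oscillation at most $D$.

\subsection{The Flocking Criterion and the Limiting Measure}
Since $\f$ is odd and the momentum vanishes, \eqref{e:cut} is equivalent to
\begin{equation}\label{e:cut2}
\int_G\psi\le\k\iint_{G\times G^c}\f(R,y-y'),\qquad\text{where } G=\{(s,y):(Q(s,y,0),y)\in E\}.
\end{equation}

\subsubsection{Necessity}
Suppose that $\diam\supp m_t\le R$ for all $t$. If $E$ is a forward set, then $\one_G\in K$. So \eqref{e:vi} gives
\[
\int_G\psi-\ddt\int_GQ\le\int_G\cB(Q)=\k\iint_{G\times G^c}\f(Q-Q',y-y')\le\k\iint_{G\times G^c}\f(R,y-y').
\]
The function $Q$ is bounded uniformly in time, since its mean is constant. Averaging over long time intervals gives \eqref{e:cut2}.

\subsubsection{A Bounded Equilibrium}
The main step toward sufficiency is the following proposition. Its derivation of a uniform bound from inequalities on cuts is similar in spirit to the treatment of degree sequences in \cite{CDS}.

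\begin{PROP}\label{p:eq}
If \eqref{e:cut} holds, there is a bounded $\barQ\in K$ with $\cB(\barQ)=\psi^*$. On each slice, $\barQ$ is a nondecreasing function of $\psi^*$.
\end{PROP}

\begin{proof}
For $\e>0$, the functional
\[
Z\mapsto\frac\e2\|Z\|^2+\frac\k2\iint\Big(\int_0^{Z-Z'}\f(r,y-y')\dd r\Big)-\ip{\psi^*}{Z}
\]
is convex, coercive, and $C^1$ on $H$. Its minimizer $Q_\e$ satisfies
\[
\e Q_\e+\cB(Q_\e)=\psi^*,
\]
and hence has mean zero. The left side equals $b_\e(Q_\e,y)$, where the function $b_\e(r,y)=\e r+\k\int\f(r-Q_\e',y-y')$ is strictly increasing in $r$. Thus $Q_\e\in K$, and for $\ell\in\R$,
\[
G:=\{Q_\e>\ell\}=\{\psi^*>b_\e(\ell,y)\}.
\]
By \eqref{e:fstar}, $G$ corresponds to the forward set $\{f_0^*>b_\e(\ell,x_-)\}$. Equality holds in \eqref{e:proj} for $Z=\one_G$. Also $\int_GQ_\e\ge0$, because $Q_\e$ has mean zero. Therefore \eqref{e:cut2} gives
\[
\k\iint_{G\times G^c}\f(Q_\e-Q_\e',y-y')\le\int_G\psi^*=\int_G\psi\le\k\iint_{G\times G^c}\f(R,y-y').
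\]

Put $L=R+1$, $C_0=\f(R,0)$, and $\eta=\phi(L+D_-)$. We have shown that $\f(Q_\e-Q_\e',y-y')-\f(R,y-y')$ has nonpositive integral over $G\times G^c$. On that set it is at least $-C_0$, and it is at least $\eta$ wherever $Q_\e-Q_\e'\ge L$. Let $h(\ell)$ be the measure of $\{Q_\e\le\ell\}$. Splitting $G^c$ at the level $\ell-L$, or $G$ at the level $\ell+L$, we obtain
\[
\begin{aligned}
h(\ell)&\ge(1+\eta/C_0)\,h(\ell-L)&&\text{if }h(\ell)<1,\\
1-h(\ell)&\ge(1+\eta/C_0)\,(1-h(\ell+L))&&\text{if }h(\ell)>0 .
\end{aligned}
\]
Choose an integer $N$ with $(1+\eta/C_0)^N>2$. Iterating these inequalities from a median of $Q_\e$ shows that $Q_\e$ lies within $NL$ of that median. So its oscillation is at most $2NL$, and $|Q_\e|\le2NL$, independently of $\e$.

Now \eqref{e:mono} with $\zeta=w$ gives $\|Q_{\e_1}-Q_{\e_2}\|\le C(\e_1+\e_2)$. The limit $\barQ$ as $\e\to0$ is bounded, lies in $K$, and satisfies $\cB(\barQ)=\psi^*$. This equation expresses $\psi^*$ as a strictly increasing function of $\barQ$ on each slice, which proves the last assertion.
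\end{proof}

\subsubsection{Sufficiency and Convergence}
Assume \eqref{e:cut}, and add a constant to $\barQ$ so that $w=Q(t)-\barQ$ has mean zero. Let $\l\ge0$ be such that \eqref{e:mono} holds for the pair $Q(t),\barQ$ at all times. Put
\[
c(t)=e^{-\l t}\|w(0)\|_{L^\infty},\qquad\zeta=\sgn(w)\,(|w|-c)_+ .
\]
The function $Q-\zeta$ is the pointwise median of $\barQ-c$, $Q$, $\barQ+c$. Likewise, $\barQ+\zeta$ is the median of $Q-c$, $\barQ$, $Q+c$. Both therefore belong to $K$.

Testing \eqref{e:vi} with the first gives $\ip{\cR}{\zeta}\ge0$. Testing \eqref{e:proj} with the second, and using equality for $Z=\barQ$, gives $\ip{\psi-\psi^*}{\zeta}\le0$. Hence, by \eqref{e:mono},
\[
\ip{\dot Q}{\zeta}\le\ip{\psi-\cB(Q)}{\zeta}\le-\ip{\cB(Q)-\cB(\barQ)}{\zeta}\le-\l c\int|\zeta|=\dot c\int|\zeta| .
\]
It follows that $\ddt\frac12\|\zeta\|^2=\ip{\dot Q}{\zeta}-\dot c\int|\zeta|\le0$. Since $\zeta(0)=0$, we conclude that
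\begin{equation}\label{e:conv}
\|Q(t)-\barQ\|_{L^\infty}\le e^{-\l t}\|Q(0)-\barQ\|_{L^\infty}.
\end{equation}
With $\l=0$, this bounds the support of $m_t$ uniformly in time and completes the proof of (i). That bound allows us to repeat the argument with some $\l>0$. So $m_t$ converges exponentially in $W_\infty$ to $\barm=(\barQ,y)_\sharp(\mathrm{d}s\dd\sigma)$.

By \eqref{e:fstar}, the equation $\cB(\barQ)=\psi^*$ reads
\[
\bT(\barQ(s,y),y)=\bF^*(Q(s,y,0),y).
\]
This gives \eqref{e:conj}. It also gives the formula for $\barbX$, since $\bT$ is strictly increasing along horizontal lines. Any other compactly supported solution of \eqref{e:conj} has marginal $\sigma$. Its quantile function $Q_1$ satisfies $\cB(Q_1)=\psi^*$, because on a.e.\ slice both sides are nondecreasing and have the same distribution. If the barycenters agree, then $Q_1=\barQ$ by \eqref{e:mono}. This proves (ii).

\subsection{The Lebesgue Decomposition}
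Let $f$ be continuous, and locally absolutely continuous on every horizontal line. Put $\bF=(f,x_-)$. The one-dimensional area formula and Fubini's theorem give
\begin{equation}\label{e:area}
\int_E\zeta\,|\p_1f|\dd x=\int_{\R^n}\sum_{x\in E\cap\bF^{-1}(z)}\zeta(x)\dd z
\end{equation}
for Borel sets $E$ and Borel functions $\zeta\ge0$. When $u_0$ is Lipschitz, this applies to $f=f_0$. We understand $e_0$ as the classical derivative $\p_1f_0$, and assign to $\cZ$ the null set where it does not exist. We fix a Borel representative of $f_0^*$ that is nondecreasing in $x_1$. We first decompose $\bF^*_\sharp m_0$, treating three sets in turn.

\emph{The set $\{f_0^*\ne f_0\}$.} On each slice, $\psi=\psi^*$ a.e.\ on $\{A=A^{**}\}$, and $\psi^*$ is locally constant elsewhere. So $\bF^*$ sends the mass of this set to points that are atoms of their own slice of $\bF^*_\sharp m_0$. There are countably many such points on each line, so they form a Lebesgue null set.

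\emph{The set $\{f_0^*=f_0\}\setminus\cP$.} On $\{f_0^*=f_0\}$ we have $\bF^*=\bF$, and $e_0=\p_1f_0^*\ge0$ a.e. So $e_0=0$ a.e.\ on the set under consideration, and its image is null by \eqref{e:area}.

\emph{The set $\cP$.} By \eqref{e:area}, $\bF$ maps null sets to null sets, so the image of $\nu|_\cP$ is singular. On each line, the monotone function $f_0^*$ takes only countably many values more than once. Moreover, each level set of $f_0$ meets $\{e_0>0\}$ in a discrete subset of the line. Hence $\bF$ is injective on $\cP$ outside a null set. By \eqref{e:area}, the image of $\rho_0\one_\cP\dd x$ is absolutely continuous, with density $\rho_0(x)/e_0(x)$ at $\bF(x)$.

Finally, apply \eqref{e:area} to $f=\k\,\f*\barm$. Its derivative $\k\,\phi*\barm$ is positive and locally integrable on each line, and $\bT$ is injective. So $\bT$ and $\bT^{-1}$ both preserve Lebesgue null sets, and pulling back by $\bT$ multiplies densities by $\k\,\phi*\barm$. Since $\barbX=\bT^{-1}\circ\bF^*$, this proves (iii) and completes the proof of Theorem \ref{t:uni}. \qed

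\end{document}
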